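\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{assum}{Assumption}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bk}{\bm{k}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
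\DeclareMathOperator*{\esssup}{ess\,sup}
\providecommand{\keywords}[1]{\noindent\textbf{Keywords:} #1}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp well-posedness criteria for infinite horizon\\ backward stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lipschitz kernels for which every backward stochastic Volterra integral equation (BSVIE for short) has a unique square-integrable adapted M-solution. In dimension at least two, this happens if and only if the solution map of one scalar deterministic Volterra equation is bounded, and the bound is the best constant in the a priori estimate. The kernels are arbitrary nonnegative measurable functions, and the horizon may be infinite or finite. For convolution kernels we obtain in closed form the exact set of admissible weights and discount rates, which enlarges the set found by Hamaguchi (2021). At the threshold, uniqueness persists but existence can fail; beyond it, both can fail. We also find the exact criterion for one-dimensional Type-I equations with convolution kernels, and show that it is strictly weaker than the criterion for systems.
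\end{abstract}

\keywords{Infinite horizon backward stochastic Volterra integral equation; adapted M-solution; singular kernel; necessary and sufficient condition.}

\section{Introduction}

A backward stochastic Volterra integral equation (BSVIE for short) is a backward equation whose data and martingale integrand depend on the time at which the equation is started. Such equations go back to Lin~\cite{Li02} and Yong~\cite{Yo06,Yo08} on bounded intervals. Hamaguchi~\cite{Ha21} introduced the infinite horizon equation
\begin{equation}\label{weighted}
	Y(t)=\psi(t)+\int^\infty_te^{-\lambda(s-t)}g(t,s,Y(s),Z(t,s),Z(s,t))\rd s-\int^\infty_tZ(t,s)\rd W(s),\ t\geq0,
\end{equation}
for an $\bR^m$-valued adapted process $Y$ and an integrand $Z$. The data are the \emph{free term} $\psi$, the \emph{driver} $g$, and the \emph{discount rate} $\lambda\in\bR$. The equation is of \emph{Type-I} if $g$ does not involve $Z(s,t)$, and of \emph{Type-II} in general. For an \emph{adapted M-solution} in the sense of \cite{Yo08}, one requires in addition that $Y(t)=\bE[Y(t)]+\int^t_0Z(t,s)\rd W(s)$.

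Suppose that $g(t,s,0,0,0)=0$ and
\begin{equation}\label{Lipschitz K}
	|g(t,s,y,z_1,z_2)-g(t,s,y',z_1',z_2')|\leq K_y(s-t)|y-y'|+K_{z_1}(s-t)|z_1-z_1'|+K_{z_2}(s-t)|z_2-z_2'|,
\end{equation}
and write $[K]_p(\rho):=(\int^\infty_0e^{-p\rho\tau}K(\tau)^p\rd\tau)^{1/p}$. The central question of \cite{Ha21} is to decide for which $(\eta,\lambda)$ equation~\eqref{weighted} is uniquely solvable, for all free terms, in the $L^2$-space with weight $e^{2\eta t}$. Theorem~3.7 of that paper gives the sufficient condition
\begin{equation}\label{old}
	[K_y]_1(\eta+\lambda)+[K_{z_1}]_2(\lambda)+[K_{z_2}]_2(\eta+\lambda)<1.
\end{equation}

We give the exact answer for the class of drivers \eqref{Lipschitz K}. Put $\Lambda(\tau):=\exp(\frac12\int^\tau_0e^{-2\lambda r}K_{z_1}(r)^2\rd r)$. We prove that \eqref{old} can be replaced by
\begin{equation}\label{new}
	[K_{z_1}]_2(\lambda)<\infty\quad\text{and}\quad\kappa:=[\Lambda K_y]_1(\eta+\lambda)+[\Lambda K_{z_2}]_2(\eta+\lambda)<1,
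\end{equation}
and that \eqref{new} is also \emph{necessary} when $m\geq2$: if it fails, then some linear equation in the class has no solution in the weighted space (see Theorem~\ref{theo: convolution}). In particular, the restriction $[K_{z_1}]_2(\lambda)<1$, which \eqref{old} imposes for every weight, is removed. We also show that $\Lambda(\infty)/(1-\kappa)$ is the best constant in the estimate of $Y$ by $\psi$, and that, for finite $[K_{z_1}]_2(\lambda)$, uniqueness holds throughout the class exactly when $\kappa\leq1$.

These results come from a characterization which needs no convolution structure (see Theorem~\ref{theo: main}). For arbitrary Lipschitz kernels $a(t,s)$, $b(t,s)$, $c(t,s)$ with respect to $y$, $z_1$, $z_2$, well-posedness of the whole class in dimension $m\geq2$ is equivalent to an $L^2$-bound for the minimal solution of
\begin{equation*}
	x(s)=f(s)+\int^s_0e^{\frac12\int^s_tb(t,r)^2\rd r}a(t,s)x(t)\rd t+\Bigl(\int^s_0e^{\int^s_tb(t,r)^2\rd r}c(t,s)^2x(t)^2\rd t\Bigr)^{1/2}.
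\end{equation*}
For $m=1$ these conditions remain sufficient, but they are no longer necessary. For scalar Type-I equations with convolution kernels we obtain a different necessary and sufficient condition (see Theorem~\ref{theo: scalar} and Example~\ref{exam: dimension}). We do not determine the exact condition for scalar equations of Type-II or with non-convolution kernels.

We now place these results in the literature. On a bounded interval, Yong~\cite{Yo08} treated kernels which are uniformly $(2+\ep)$-integrable in $s$. The weakest conditions of this kind that we know are those of Wang and Zheng~\cite{WaZh23}, who work in Hilbert spaces and need no smallness of the kernel $b$. For $\bR^m$-valued equations, our criterion contains their theorem, and it also decides critically singular cases which their assumptions exclude (see Examples~\ref{exam: WZ} and \ref{exam: critical}). On the half-line, the theorem of \cite{Ha21} was applied to anticipated equations in \cite{Ha23}. Scalar equations with jumps were recently considered by Yakhlef and Ardjani~\cite{YaAr26} and by Djaber, Nawel, and Yakhlef~\cite{DjNaYa26}, under contraction conditions on an exponential weight. The well-posedness conditions in all these works are sufficient conditions only.

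Several of our tools are known. The exponential weight in It\^o's formula is standard for backward stochastic differential equations (see \cite{ElPeQu97}). The method of continuation and the treatment of $Z(s,t)$ through the It\^o isometry are taken from \cite{Ha21,Yo08}. Building one counterexample from infinitely many pieces placed at different times is familiar from converse small-gain theorems (cf.\ \cite{ShDa91}), and deterministic equations for second moments are a standard device in mean square stability (see, for example, \cite{ApLa23}). The main new step is the construction of linear BSVIEs whose solutions move on circles of deterministic radii. They show that the estimates for the three arguments of the driver can be saturated simultaneously.

Section~\ref{section: deterministic} deals with the deterministic equation. In Section~\ref{section: BSVIE} we prove sufficiency and necessity, and then treat convolution kernels and the scalar case. Section~\ref{section: examples} contains examples.

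\subsection*{Notation}

Fix $m,d\in\bN$. Let $W=(W_1,\dots,W_d)^\top$ be a Brownian motion on a complete probability space $(\Omega,\cF,\bP)$, with augmented natural filtration $\bF=(\cF_t)_{t\geq0}$. We put $\cF_\infty:=\bigvee_t\cF_t$, $\bE_t:=\bE[\,\cdot\,|\cF_t]$, and $\Delta:=\{(t,s)\,|\,0\leq t\leq s<\infty\}$. Matrices carry the Frobenius norm $|\cdot|$, and $z^1$ is the first column of $z\in\bR^{m\times d}$. Stochastic integrals depending on a parameter are taken in jointly measurable versions (see \cite{StYo78}).

For a random variable $\xi$, we write $\|\xi\|_\Omega:=\bE[|\xi|^2]^{1/2}$. For a function or a process, $\|\cdot\|$ is the $L^2$-norm in all of its variables, including $\omega$. The norm of $L^1(0,\infty)$ is $\|\cdot\|_1$, the inner product of $L^2(0,\infty)$ is $(\cdot,\cdot)_{L^2}$, and $L^2_+$ is the cone of nonnegative functions in $L^2(0,\infty)$. We use the convention $0\cdot\infty=0$.

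$L^2_{\cF_\infty}$ is the space of $\cF_\infty\otimes\mathcal{B}([0,\infty))$-measurable $\bR^m$-valued processes $\psi$ with $\|\psi\|<\infty$, and $L^2_\bF$ is its subspace of adapted processes. The Hilbert space $\cM^2$ consists of the pairs $(y,z)$ such that $y\in L^2_\bF$, $z:\Omega\times[0,\infty)^2\to\bR^{m\times d}$ is measurable with $\|z\|<\infty$, and, for a.e.\ $t$, $z(t,\cdot)$ is adapted and $y(t)=\bE[y(t)]+\int^t_0z(t,s)\rd W(s)$. By the It\^o isometry, such a pair satisfies
\begin{equation}\label{isometry}
	\int^t_0\|z(t,s)\|_\Omega^2\rd s\leq\|y(t)\|_\Omega^2\quad\text{for a.e.\ }t\geq0.
\end{equation}
For $\eta\in\bR$, we write $\psi\in L^{2,\eta}_{\cF_\infty}$ if $e^{\eta t}\psi(t)$ belongs to $L^2_{\cF_\infty}$, and $(y,z)\in\cM^{2,\eta}$ if $(e^{\eta t}y(t),e^{\eta t}z(t,s))$ belongs to $\cM^2$.

\section{A deterministic Volterra equation}\label{section: deterministic}

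A \emph{kernel triple} is a triple $\bk=(a,b,c)$ of Borel functions $\Delta\to[0,\infty)$. Triples are ordered componentwise. Given $\bk$, we set
\begin{equation*}
	\Lambda(t,s):=\exp\Bigl(\frac12\int^s_tb(t,r)^2\rd r\Bigr)\in[1,\infty],\qquad\Lambda_\infty(t):=\Lambda(t,\infty),
\end{equation*}
and, for a Borel function $x:[0,\infty)\to[0,\infty]$,
\begin{equation}\label{T}
	(\cT x)(s):=\int^s_0\Lambda(t,s)a(t,s)x(t)\rd t+\Bigl(\int^s_0\Lambda(t,s)^2c(t,s)^2x(t)^2\rd t\Bigr)^{1/2}.
\end{equation}
The map $\cT$ is monotone, positively homogeneous, and subadditive, and it commutes with increasing limits. Hence it is countably subadditive. We write $\|\cT^n\|:=\sup\{\|\cT^nx\|\,|\,x\in L^2_+,\ \|x\|\leq1\}$.

For $f\geq0$, the sequence $x_0:=0$, $x_{n+1}:=f+\cT x_n$ increases to a limit $\cR f$. This limit satisfies $\cR f=f+\cT\cR f$, and, by induction, $\cR f\leq x$ whenever $x\geq f+\cT x$. The quantity which will govern well-posedness is
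\begin{equation}\label{N}
	N(\bk):=\sup\bigl\{\|\Lambda_\infty\cR f\|\,\big|\,f\in L^2_+,\ \|f\|\leq1\bigr\}\in[1,\infty].
\end{equation}
It is not affected by changes of $\bk$ on a null set.

We call $\bk$ \emph{elementary} if, for some $j\in\bN$, its components are bounded by $j$ and vanish outside $\{t+1/j\leq s\leq j\}$. Every triple is the a.e.\ limit of an increasing sequence of elementary triples. For a Borel set $E\subset[0,\infty]$, we put
\begin{equation*}
	\bk_E(t,s):=\1_E(t)\bigl(\1_E(s)a(t,s),\ b(t,s),\ \1_E(s)c(t,s)\bigr).
\end{equation*}
The maps associated with $\bk_E$ are denoted by $\cT_E$ and $\cR_E$. Thus $\cT_Ex=\1_E\cT(\1_Ex)$.

\begin{lemm}\label{lemm: N}
\begin{itemize}
\item[(i)]
$N$ is nondecreasing, and $\bk_j\uparrow\bk$ a.e.\ implies $N(\bk_j)\uparrow N(\bk)$.
\item[(ii)]
$N(\bk)<\infty$ if and only if $\Lambda_\infty$ is essentially bounded and $\sum_{n\geq0}\|\cT^n\|<\infty$. In particular, $N(\bk)<\infty$ for elementary $\bk$.
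\end{itemize}
\end{lemm}

\begin{proof}
(i) The function $\Lambda_\infty$ and each iterate $x_n$ are nondecreasing in $\bk$. By monotone convergence and induction on $n$, they are continuous along increasing sequences of triples. It remains to interchange the suprema over $j$, $n$, and $f$.

(ii) The function $x=\sum_n\cT^nf$ satisfies $x\geq f+\cT x$, so that $\cR f\leq\sum_n\cT^nf$. This proves the ``if'' part. Conversely, let $N:=N(\bk)<\infty$. Since $\cR f\geq f$, we have $\Lambda_\infty\leq N$ a.e. For $f\in L^2_+$, put $\ep:=1/(2N)$ and $x:=\sum_{n\geq0}\ep^n\cR^{n+1}f$. Then $\|x\|\leq2N\|f\|$, and the identities $\cR^{n+1}f=\cR^nf+\cT\cR^{n+1}f$ give
\begin{equation*}
	x\geq f+\ep x+\cT x.
\end{equation*}
Therefore $\cT^nf\leq\cT^nx\leq(1-\ep)^nx$ a.e., and $\|\cT^n\|\leq2N(1-\ep)^n$. Finally, for an elementary triple, $\Lambda_\infty$ and $\cT$ are bounded, and $\cT^n=0$ for large $n$.
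\end{proof}

The numbers $\|\cT^n\|$ are submultiplicative. Hence their summability means that $\cT$ is bounded and that its spectral radius $\lim_n\|\cT^n\|^{1/n}$ is less than one. The next two lemmas relate $N(\bk)$ to the restrictions of $\bk$.

\begin{lemm}\label{lemm: partition}
Let $\Lambda_\infty$ be essentially bounded and $\|\cT\|<\infty$. If $[0,\infty)$ can be partitioned into intervals $I_1,\dots,I_n$ with $N(\bk_{I_j})<\infty$ for all $j$, then $N(\bk)<\infty$.
\end{lemm}

\begin{proof}
Number the intervals from left to right. Given $f\in L^2_+$, define successively
\begin{equation*}
	u_j:=\cR_{I_j}\Bigl(\1_{I_j}\Bigl(f+\sum_{i<j}\cT u_i\Bigr)\Bigr),\ j=1,\dots,n.
\end{equation*}
Then $u_j$ vanishes outside $I_j$, and $\|u_j\|\leq C\|f\|$ with $C$ independent of $f$. Let $x:=\sum_ju_j$. On $I_j$ we have $\cT u_i=0$ for $i>j$, and so $f+\cT x\leq f+\sum_{i\leq j}\cT u_i=u_j=x$ there. Hence $\cR f\leq x$.
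\end{proof}

\begin{lemm}\label{lemm: localization}
If $N(\bk)=\infty$, then there are pairwise disjoint Borel sets $E_n$, $n\in\bN$, with $N(\bk_{E_n})>n$.
\end{lemm}

\begin{proof}
We regard $[0,\infty]$ as a compact metric space. We claim that there are $\tau_1,\tau_2\in[0,\infty]$, possibly equal, such that $N(\bk_O)=\infty$ for every open set $O\supset\{\tau_1,\tau_2\}$.

Otherwise, the squares $O\times O$ with $O$ open and $N(\bk_O)<\infty$ cover $[0,\infty]^2$. By the Lebesgue number lemma, $[0,\infty)$ has a finite partition into intervals such that each product $I_i\times I_j$ lies in one of these squares. Then $N(\bk_{I_i\cup I_j})<\infty$ for all $i,j$. By Lemma~\ref{lemm: N} (ii), $\Lambda_\infty$ is essentially bounded on each $I_i$, and each map $x\mapsto\1_{I_j}\cT(\1_{I_i}x)$ is bounded. Subadditivity gives $\|\cT\|<\infty$, and Lemma~\ref{lemm: partition} gives $N(\bk)<\infty$. This contradiction proves the claim.

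Choose open sets $O_j\downarrow\{\tau_1,\tau_2\}$. For fixed $i$, we have $\bk_{O_i\setminus O_j}\uparrow\bk_{O_i}$ a.e., and therefore $N(\bk_{O_i\setminus O_j})\to\infty$ as $j\to\infty$. Thus we can select $j_1<j_2<\cdots$ so that the sets $E_n:=O_{j_n}\setminus O_{j_{n+1}}$ have the required property.
\end{proof}

We say that $\bk$ is of \emph{convolution type} if it depends only on $\tau=s-t$. In that case we write $a(\tau)$, $b(\tau)$, $c(\tau)$, $\Lambda(\tau)$, and $\Lambda_\infty=\exp(\|b\|^2/2)$ is a constant.

\begin{prop}\label{prop: N convolution}
Let $\bk$ be of convolution type, and put $\kappa:=\|\Lambda a\|_1+\|\Lambda c\|$. Then $\|\cT\|\leq\kappa$. Moreover, $N(\bk)=\Lambda_\infty/(1-\kappa)$ if $\kappa<1$, and $N(\bk)=\infty$ if $\kappa\geq1$.
\end{prop}

\begin{proof}
Young's inequality for the first term of \eqref{T} and Tonelli's theorem for the second give $\|\cT\|\leq\kappa$. Hence $N(\bk)\leq\Lambda_\infty\sum_{i\geq0}\kappa^i$.

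If $x$ is nondecreasing, then so is $\cT x$, and $(\cT x)(\infty)=\kappa x(\infty)$ by monotone convergence. Thus the iterates $x_n$ for $f\equiv1$ are nondecreasing, with $x_n(\infty)=\sum_{i<n}\kappa^i$. On $[0,L]$ they coincide with the iterates for $f=\1_{[0,L]}$. Consequently,
\begin{equation*}
	N(\bk)\geq\Lambda_\infty\lim_{L\to\infty}\Bigl(\frac1L\int^L_0x_n(s)^2\rd s\Bigr)^{1/2}=\Lambda_\infty\sum_{i<n}\kappa^i
\end{equation*}
for every $n$.
\end{proof}

\section{Infinite horizon BSVIEs}\label{section: BSVIE}

Weights and discount factors can be absorbed into general kernels (see Section~\ref{subsection: convolution}). We therefore study the equation
\begin{equation}\label{BSVIE}
	Y(t)=\psi(t)+\int^\infty_tg(t,s,Y(s),Z(t,s),Z(s,t))\rd s-\int^\infty_tZ(t,s)\rd W(s),\ t\geq0,
\end{equation}
with $\psi\in L^2_{\cF_\infty}$. For a kernel triple $\bk=(a,b,c)$, let $\cG(\bk)$ be the class of drivers satisfying the following assumption.

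\begin{assum}\label{assum: driver}
\begin{itemize}
\item[(i)]
The map $g:\Omega\times\Delta\times\bR^m\times\bR^{m\times d}\times\bR^{m\times d}\to\bR^m$ is measurable, and it is adapted in $s$ when its other arguments are fixed.
\item[(ii)]
For a.e.\ $(t,s)\in\Delta$, a.s., we have $g(t,s,0,0,0)=0$ and, for all values of the arguments,
\begin{equation*}
	|g(t,s,y,z_1,z_2)-g(t,s,y',z_1',z_2')|\leq a(t,s)|y-y'|+b(t,s)|z_1-z_1'|+c(t,s)|z_2-z_2'|.
\end{equation*}
\end{itemize}
\end{assum}

A driver is called \emph{linear} if it is linear in $(y,z_1,z_2)$.

\begin{defi}
An \emph{adapted M-solution} of \eqref{BSVIE}, or briefly a \emph{solution}, is a pair $(Y,Z)\in\cM^2$ such that, for a.e.\ $t\geq0$, a.s., the Lebesgue integral in \eqref{BSVIE} converges absolutely and the equality holds. Solutions of \eqref{weighted} in $\cM^{2,\eta}$ are defined in the same way.
\end{defi}

When $(Y,Z)$ and $(Y',Z')$ are solutions with the same driver and with free terms $\psi$ and $\psi'$, we write $\bar Y:=Y-Y'$, $\bar Z:=Z-Z'$, and $\bar\psi:=\psi-\psi'$.

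\subsection{Well-posedness}

We begin under the condition
\begin{equation}\label{bounded}
	\beta:=\esssup_{t\geq0}\Bigl(\int^\infty_tb(t,s)^2\rd s\Bigr)^{1/2}<\infty\quad\text{and}\quad\|\cT\|<\infty,
\end{equation}
which follows from $N(\bk)<\infty$ by Lemma~\ref{lemm: N}. For $(y,z)\in\cM^2$, put
\begin{equation*}
	H[y,z](t):=\int^\infty_t\Lambda(t,s)\bigl\{a(t,s)\|y(s)\|_\Omega+c(t,s)\|z(s,t)\|_\Omega\bigr\}\rd s.
\end{equation*}

\begin{lemm}\label{lemm: duality}
Assume \eqref{bounded}. For $(y,z)\in\cM^2$ and $x\in L^2_+$,
\begin{equation}\label{duality}
	\int^\infty_0x(t)H[y,z](t)\rd t\leq\int^\infty_0(\cT x)(s)\|y(s)\|_\Omega\rd s.
\end{equation}
Consequently $\|H[y,z]\|\leq\|\cT\|\,\|y\|$. For $g\in\cG(\bk)$, the integral
\begin{equation*}
	F(y,z)(t):=\int^\infty_tg(t,s,y(s),z(t,s),z(s,t))\rd s
\end{equation*}
converges absolutely for a.e.\ $t$, a.s., and $F:\cM^2\to L^2_{\cF_\infty}$ is Lipschitz with constant $\|\cT\|+\beta$.
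\end{lemm}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{isometry},
\begin{equation*}
	\int^s_0x(t)\Lambda(t,s)c(t,s)\|z(s,t)\|_\Omega\rd t\leq\Bigl(\int^s_0\Lambda(t,s)^2c(t,s)^2x(t)^2\rd t\Bigr)^{1/2}\|y(s)\|_\Omega.
\end{equation*}
Tonelli's theorem now gives \eqref{duality}, and the bound on $H[y,z]$ follows by taking the supremum over $\|x\|\leq1$. For $(y,z),(y',z')\in\cM^2$, the $\mathrm{d}s$-integral of the modulus of the difference of the two integrands has $\|\cdot\|_\Omega$-norm at most $H[y-y',z-z'](t)+\beta\|z(t,\cdot)-z'(t,\cdot)\|$. This yields the Lipschitz bound and, with $(y',z')=0$, the absolute convergence.
\end{proof}

The dependence on $Z(t,s)$ is handled by completing a square. This is the origin of the factor $\Lambda$.

\begin{lemm}\label{lemm: pointwise}
Assume \eqref{bounded}. Consider two solutions with the same driver $g\in\cG(\bk)$, and put
\begin{equation*}
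	D(t):=\Lambda_\infty(t)\|\bar\psi(t)\|_\Omega+H[\bar Y,\bar Z](t).
\end{equation*}
Then $D\in L^2_+$, $\|\bar Y(t)\|_\Omega\leq D(t)$ for a.e.\ $t$, and $\|\bar Z\|\leq(2+\beta)\|D\|$.
\end{lemm}

\begin{proof}
Lemma~\ref{lemm: duality} gives $D\in L^2_+$. Fix $t$ outside a null set, and omit it from $\Lambda(t,s)$, $b(t,s)$, and $\bar Z(t,s)$. The difference $\bar g(s)$ of the drivers along the two solutions satisfies
\begin{equation*}
	|\bar g(s)|\leq h(s)+b(s)|\bar Z(s)|,\qquad h(s):=a(t,s)|\bar Y(s)|+c(t,s)|\bar Z(s,t)|.
\end{equation*}
Let $P(s):=\bar Y(t)-\int^s_t\bar g(r)\rd r+\int^s_t\bar Z(r)\rd W(r)$ for $s\in[t,\infty]$. Then $\bE[\sup_s|P(s)|^2]<\infty$ and $P(\infty)=\bar\psi(t)$. By It\^o's formula, the drift of $\Lambda^2|P|^2$ is
\begin{equation*}
	\Lambda^2\bigl\{b^2|P|^2-2\langle P,\bar g\rangle+|\bar Z|^2\bigr\}\geq\Lambda^2\bigl(|\bar Z|-b|P|\bigr)^2-2\Lambda^2|P|h.
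\end{equation*}
Its local martingale part is a uniformly integrable martingale by the Burkholder--Davis--Gundy inequality. With $u(s):=\Lambda(s)\|P(s)\|_\Omega$, we obtain
\begin{equation}\label{square}
	u(s)^2+\bE\int^\infty_s\Lambda^2\bigl(|\bar Z|-b|P|\bigr)^2\rd r\leq v(s):=u(\infty)^2+2\int^\infty_su(r)\Lambda(r)\|h(r)\|_\Omega\rd r.
\end{equation}
Since $u\leq\sqrt v$, we have $-\frac{\mathrm{d}}{\mathrm{d}s}\sqrt{v(s)+\ep}\leq\Lambda(s)\|h(s)\|_\Omega$ for every $\ep>0$. Integrating and letting $\ep\downarrow0$ gives $u(s)\leq\sqrt{v(s)}\leq D(t)$ for all $s\geq t$. For $s=t$, this is the bound on $\bar Y(t)$.

By \eqref{square} and the triangle inequality,
\begin{equation*}
	\Bigl(\bE\int^\infty_t|\bar Z(s)|^2\rd s\Bigr)^{1/2}\leq D(t)+\Bigl(\int^\infty_tb(s)^2u(s)^2\rd s\Bigr)^{1/2}\leq(1+\beta)D(t).
\end{equation*}
The corresponding norm over $[0,t]$ is at most $D(t)$ by \eqref{isometry}.
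\end{proof}

\begin{prop}\label{prop: a priori}
If $N(\bk)<\infty$, then any two solutions with the same driver $g\in\cG(\bk)$ satisfy
\begin{equation}\label{a priori}
	\|\bar Y\|\leq N(\bk)\|\bar\psi\|\quad\text{and}\quad\|\bar Z\|\leq(2+\beta)N(\bk)\|\bar\psi\|.
\end{equation}
\end{prop}

\begin{proof}
Let $f\in L^2_+$ with $\|f\|\leq1$, and let $x:=\cR f\in L^2_+$. By \eqref{duality} and Lemma~\ref{lemm: pointwise},
\begin{equation*}
	(x,D)_{L^2}\leq\|\Lambda_\infty x\|\,\|\bar\psi\|+(\cT x,D)_{L^2}.
\end{equation*}
All terms are finite and $x-\cT x=f$, so that $(f,D)_{L^2}\leq N(\bk)\|\bar\psi\|$. Hence $\|D\|\leq N(\bk)\|\bar\psi\|$, and Lemma~\ref{lemm: pointwise} gives \eqref{a priori}.
\end{proof}

Existence follows by continuation, as in \cite{Ha21}. We use Lemma~3.5 of that paper, which states that \eqref{BSVIE} with $g=0$ has a unique solution for every $\psi\in L^2_{\cF_\infty}$.

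\begin{lemm}\label{lemm: continuation}
Assume \eqref{bounded}. Suppose that there is a constant $C$ such that $\|\bar Y\|+\|\bar Z\|\leq C\|\bar\psi\|$ for any two solutions with a common driver in $\cG(\bk)$. Then \eqref{BSVIE} has a unique solution for every $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$.
\end{lemm}

\begin{proof}
Uniqueness is contained in the hypothesis. Fix $g\in\cG(\bk)$ and $\delta>0$ with $\delta C(\|\cT\|+\beta)<1$. For $\gamma\in[0,1]$, the driver $\gamma g$ belongs to $\cG(\bk)$. Suppose that the equation with driver $\gamma g$ has a solution $\Theta_\gamma(\psi)$ for every $\psi$. If $|\gamma'-\gamma|\leq\delta$, then
\begin{equation*}
	(y,z)\mapsto\Theta_\gamma\bigl(\psi+(\gamma'-\gamma)F(y,z)\bigr)
\end{equation*}
is a contraction of $\cM^2$ by Lemma~\ref{lemm: duality}. Its fixed point solves the equation with driver $\gamma'g$. Starting from $\gamma=0$, we reach $\gamma=1$ in finitely many steps.
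\end{proof}

Proposition~\ref{prop: a priori} and Lemma~\ref{lemm: continuation} together prove the following theorem.

\begin{theo}\label{theo: sufficiency}
Let $m\geq1$ and $N(\bk)<\infty$. For every $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$, BSVIE~\eqref{BSVIE} has a unique adapted M-solution, and the estimates \eqref{a priori} hold.
\end{theo}

\subsection{Necessity and the optimal constant}

For $m\geq2$, we identify the span of the first two coordinate vectors of $\bR^m$ with $\bC$, and denote the orthogonal projection onto it by $J$. The following lemma realizes solutions of certain deterministic equations as the moduli of solutions of linear BSVIEs. The function $\theta$ prescribes how the variance of $Y(s)$ is distributed over the times before $s$.

\begin{lemm}\label{lemm: realization}
Let $m\geq2$ and $\sup_t\int^\infty_tb(t,s)^2\rd s<\infty$. Let $\rho\in(0,1)$, and let $\theta:\Delta\to[0,\infty)$ be a Borel function with $\int^s_0\theta(t,s)^2\rd t\leq\rho^2$ for all $s$. Put $\Xi:=\Lambda\,(a+c\theta)$. Suppose that $p,y\in L^2_+$ satisfy
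\begin{equation}\label{radial}
	y(t)=\Lambda_\infty(t)p(t)+\int^\infty_t\Xi(t,s)y(s)\rd s\quad\text{for a.e.\ }t\geq0.
\end{equation}
Then there are a linear driver $g\in\cG(\bk)$, a free term $\psi$, and a solution $(Y,Z)$ of \eqref{BSVIE} such that $|\psi(t)|=p(t)$ and $|Y(t)|=y(t)$.
\end{lemm}

\begin{proof}
\emph{Step 1: the phases.} For $s\leq t$, put $q(t,s):=(1-\int^t_s\theta(r,t)^2\rd r)^{1/2}\geq\sqrt{1-\rho^2}$. Define
\begin{equation*}
	\nu(t,s):=\begin{cases}\theta(s,t)/q(t,s),&s<t,\\ b(t,s),&s\geq t,\end{cases}
	\qquad U(t,s):=\exp\Bigl(\ri\int^s_0\nu(t,r)\rd W_1(r)\Bigr),\ s\in[0,\infty].
\end{equation*}
This is well defined because $\nu(t,\cdot)\in L^2(0,\infty)$. We have $|U|=1$ and, in the variable $s$,
\begin{equation}\label{dU}
	\mathrm{d}U=-\tfrac12\nu^2U\rd s+\ri\nu U\rd W_1.
\end{equation}
On $[0,t]$ we have $\partial_sq=\frac12\nu^2q$, and so $\mathrm{d}(qU)=\ri\theta(s,t)U\rd W_1$. Since $q(t,t)=1$, it follows that
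\begin{equation}\label{representation}
	U(t,t)=q(t,0)+\int^t_0\ri\theta(s,t)U(t,s)\rd W_1(s).
\end{equation}

\emph{Step 2: the radii.} For $t$ satisfying \eqref{radial} and $s\in[t,\infty]$, put
\begin{equation*}
	\pi(t,s):=\Lambda(t,s)^{-1}\Bigl(\Lambda_\infty(t)p(t)+\int^\infty_s\Xi(t,r)y(r)\rd r\Bigr).
\end{equation*}
Then $0\leq\pi(t,s)\leq\pi(t,t)=y(t)$, $\pi(t,\infty)=p(t)$, and
\begin{equation}\label{dpi}
	\partial_s\pi=-\tfrac12b^2\pi-(a+c\theta)y(s).
\end{equation}
Set $Y(t):=y(t)U(t,t)$ and $\psi(t):=p(t)U(t,\infty)$. Let $Z$ have first column
\begin{equation*}
	Z^1(t,s):=\begin{cases}\ri y(t)\theta(s,t)U(t,s),&s<t,\\ \ri b(t,s)\pi(t,s)U(t,s),&s\geq t,\end{cases}
\end{equation*}
and let its other columns vanish. Then $\int^\infty_0|Z(t,s)|^2\rd s\leq(1+\beta^2)y(t)^2$ for a.e.\ $t$, with $\beta$ as in \eqref{bounded}. Together with \eqref{representation}, this shows that $(Y,Z)\in\cM^2$.

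\emph{Step 3: the driver.} Define
\begin{equation*}
	g(t,s,\xi,z_1,z_2):=a(t,s)\frac{U(t,s)}{U(s,s)}J\xi-\ri b(t,s)Jz_1^1-\ri c(t,s)\frac{U(t,s)}{U(s,t)}Jz_2^1.
\end{equation*}
The three coefficients are $\cF_s$-measurable and have moduli $a$, $b$, $c$. Hence $g$ is a linear driver in $\cG(\bk)$. For $t<s$, substitution gives
\begin{equation*}
	g(t,s,Y(s),Z(t,s),Z(s,t))=\bigl\{(a+c\theta)(t,s)\,y(s)+b(t,s)^2\pi(t,s)\bigr\}U(t,s),
\end{equation*}
which is absolutely integrable in $s$. On the other hand, \eqref{dU} and \eqref{dpi} give, on $[t,\infty)$,
\begin{equation*}
	\mathrm{d}(\pi U)=-\bigl\{(a+c\theta)y(s)+b^2\pi\bigr\}U\rd s+Z(t,s)\rd W(s).
\end{equation*}
Integration from $t$ to $\infty$ yields \eqref{BSVIE}.
\end{proof}

We now choose $\theta$ so that the Cauchy--Schwarz inequality in Lemma~\ref{lemm: duality} becomes an equality. Recall that equations with elementary kernels are uniquely solvable, by Lemma~\ref{lemm: N} and Theorem~\ref{theo: sufficiency}.

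\begin{prop}\label{prop: lower}
Let $m\geq2$ and $0<M<N(\bk)$. There are an elementary triple $\bk'\leq\bk$, a linear driver $g\in\cG(\bk')$, and $\psi\in L^2_{\cF_\infty}$ such that the solution satisfies $\|Y\|>M\|\psi\|$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm: N} (i), after replacing $\bk$ by an elementary triple below it, we can find $\rho\in(0,1)$ with $N(a,b,\rho c)>M$. Thus there are $f,x\in L^2_+$ such that $\|f\|\leq1$, the function $p:=\Lambda_\infty x$ satisfies $\|p\|>M$, and
\begin{equation*}
	x(s)=f(s)+\int^s_0\Lambda(t,s)a(t,s)x(t)\rd t+\rho\sigma(s),\qquad\sigma(s):=\Bigl(\int^s_0\Lambda(t,s)^2c(t,s)^2x(t)^2\rd t\Bigr)^{1/2}.
\end{equation*}
Put $\theta(t,s):=\rho\Lambda(t,s)c(t,s)x(t)/\sigma(s)$, with $\theta(t,s):=0$ if $\sigma(s)=0$. Then $\int^s_0\theta(t,s)^2\rd t\leq\rho^2$, and the kernel $\Xi=\Lambda\,(a+c\theta)$ satisfies
\begin{equation*}
	x(s)=f(s)+\int^s_0\Xi(t,s)x(t)\rd t.
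\end{equation*}
The kernel $\Xi$ is square-integrable and vanishes outside $\{t+1/j\leq s\leq j\}$ for some $j$. Hence $(Ay)(t):=\int^\infty_t\Xi(t,s)y(s)\rd s$ defines a bounded nilpotent operator on $L^2(0,\infty)$, and $x-A^*x=f$. The function $y:=\sum_{n\geq0}A^n(\Lambda_\infty p)\in L^2_+$ solves \eqref{radial}, and
\begin{equation*}
	\|y\|\geq(f,y)_{L^2}=(x,y-Ay)_{L^2}=(x,\Lambda_\infty p)_{L^2}=\|p\|^2>M\|p\|.
\end{equation*}
An application of Lemma~\ref{lemm: realization} finishes the proof.
\end{proof}

The next lemma turns a sequence of large constants into a single unsolvable equation. It is valid in every dimension.

\begin{lemm}\label{lemm: gluing}
Let $E_n$, $n\in\bN$, be pairwise disjoint Borel sets. Suppose that for each $n$ there are an elementary triple $\bk_n\leq\bk_{E_n}$, a linear driver $g_n\in\cG(\bk_n)$, and a free term $\psi_n$ whose solution satisfies $\|Y_n\|>n\|\psi_n\|$. Then $g:=\sum_n\1_{E_n}(t)g_n$ is a linear driver in $\cG(\bk)$, and \eqref{BSVIE} has no solution for some $\psi\in L^2_{\cF_\infty}$.
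\end{lemm}

\begin{proof}
The first assertion follows from disjointness. The driver $g_n$ vanishes for $t\notin E_n$, and does not depend on $(y,z_2)$ for $s\notin E_n$. This has the following consequence.
\begin{itemize}
\item[($*$)]
If $(Y,Z)\in\cM^2$ satisfies the equation with data $(g_n,\psi_n)$ for a.e.\ $t\in E_n$, then the pair $(\1_{E_n}(t)Y(t),\1_{E_n}(t)Z(t,s))$ is the unique solution with data $(g_n,\1_{E_n}\psi_n)$.
\end{itemize}
For $t\notin E_n$, we have $Y_n(t)=\bE_t[\psi_n(t)]$, and so $\|Y_n(t)\|_\Omega\leq\|\psi_n(t)\|_\Omega$. Therefore $\|\1_{E_n}Y_n\|>n\|\1_{E_n}\psi_n\|$. By linearity, we may normalize so that $\|\1_{E_n}Y_n\|=1$. Then $\psi:=\sum_n\1_{E_n}\psi_n$ satisfies $\|\psi\|^2\leq\sum_nn^{-2}<\infty$. If $(Y,Z)$ were a solution with data $(g,\psi)$, then ($*$) would give $\1_{E_n}Y=\1_{E_n}Y_n$ for every $n$, and hence $\|Y\|=\infty$.
\end{proof}

We arrive at the main result.

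\begin{theo}\label{theo: main}
Let $m\geq2$ and $d\geq1$, and let $\bk$ be any kernel triple. The following are equivalent:
\begin{itemize}
\item[(i)]
$N(\bk)<\infty$.
\item[(ii)]
For every $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$, BSVIE~\eqref{BSVIE} has a unique adapted M-solution.
\item[(iii)]
For every linear $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$, BSVIE~\eqref{BSVIE} has at least one adapted M-solution.
\end{itemize}
In this case, $N(\bk)$ is the smallest constant $C$ such that $\|Y\|\leq C\|\psi\|$ for all $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$.
\end{theo}

\begin{proof}
Theorem~\ref{theo: sufficiency} shows that (i) implies (ii), and (ii) contains (iii). If $N(\bk)=\infty$, take the sets $E_n$ of Lemma~\ref{lemm: localization} and apply Proposition~\ref{prop: lower} to $\bk_{E_n}$ with $M=n$. Lemma~\ref{lemm: gluing} then shows that (iii) fails. The last assertion follows from Proposition~\ref{prop: lower} and from \eqref{a priori}, applied with the zero solution as the second solution.
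\end{proof}

\begin{rem}\label{rem: finite horizon}
\begin{itemize}
\item[(i)]
Suppose that $\bk$ vanishes for $s>T$. Then the values of $Y$ outside $[0,T]$ and of $Z$ outside $[0,T]^2$ are determined by the martingale representation of $\psi(t)$ and do not enter the driver. The remaining values solve the BSVIE on $[0,T]$ with free term $\bE_T[\psi(t)]$. Thus Theorems~\ref{theo: sufficiency} and \ref{theo: main} include the finite horizon case.
\item[(ii)]
As in \cite[Remark~3.8]{Ha21}, a nonzero term $g(t,s,0,0,0)$ can be moved into the free term, provided that $\int^\infty_t|g(t,s,0,0,0)|\rd s$ is square-integrable in $(\omega,t)$.
\end{itemize}
\end{rem}

\subsection{The exact domain of weights and discount rates}\label{subsection: convolution}

We return to \eqref{weighted}. Fix Borel functions $K_y,K_{z_1},K_{z_2}:[0,\infty)\to[0,\infty)$, and let $\cG_K$ be the class of drivers satisfying Assumption~\ref{assum: driver} with the bound \eqref{Lipschitz K}. For $\eta,\lambda\in\bR$, consider the convolution triple $\bk$ given by
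\begin{equation}\label{abc}
	a(\tau)=e^{-(\eta+\lambda)\tau}K_y(\tau),\quad b(\tau)=e^{-\lambda\tau}K_{z_1}(\tau),\quad c(\tau)=e^{-(\eta+\lambda)\tau}K_{z_2}(\tau).
\end{equation}
A pair $(Y,Z)$ solves \eqref{weighted} in $\cM^{2,\eta}$ if and only if $(e^{\eta t}Y(t),e^{\eta t}Z(t,s))$ solves \eqref{BSVIE} with free term $e^{\eta t}\psi(t)$ and driver
\begin{equation*}
	\tilde g(t,s,y,z_1,z_2):=e^{\eta t-\lambda(s-t)}g(t,s,e^{-\eta s}y,e^{-\eta t}z_1,e^{-\eta s}z_2).
\end{equation*}
The map $g\mapsto\tilde g$ is a bijection from $\cG_K$ onto $\cG(\bk)$ which preserves linearity. The number $\kappa$ in \eqref{new} is that of Proposition~\ref{prop: N convolution}.

\begin{theo}\label{theo: convolution}
Let $\eta,\lambda\in\bR$.
\begin{itemize}
\item[(i)]
If \eqref{new} holds, then \eqref{weighted} has a unique adapted M-solution in $\cM^{2,\eta}$ for every $g\in\cG_K$ and $\psi\in L^{2,\eta}_{\cF_\infty}$, and
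\begin{equation*}
	\bE\Bigl[\int^\infty_0e^{2\eta t}|Y(t)|^2\rd t\Bigr]^{1/2}\leq\frac{\exp\bigl(\frac12[K_{z_1}]_2(\lambda)^2\bigr)}{1-\kappa}\,\bE\Bigl[\int^\infty_0e^{2\eta t}|\psi(t)|^2\rd t\Bigr]^{1/2}.
\end{equation*}
For $m\geq2$, the constant is optimal.
\item[(ii)]
If $m\geq2$ and \eqref{new} fails, then there are a linear $g\in\cG_K$ and $\psi\in L^{2,\eta}_{\cF_\infty}$ for which \eqref{weighted} has no adapted M-solution in $\cM^{2,\eta}$.
\item[(iii)]
Let $[K_{z_1}]_2(\lambda)<\infty$. If $\kappa=1$, then \eqref{weighted} has at most one adapted M-solution in $\cM^{2,\eta}$ for every $g\in\cG_K$ and $\psi\in L^{2,\eta}_{\cF_\infty}$. If $\kappa>1$ and $m\geq2$, then there is a linear $g\in\cG_K$ for which the equation with $\psi=0$ has a nonzero adapted M-solution in $\cM^{2,\eta}$.
\end{itemize}
\end{theo}

\begin{proof}
We work with \eqref{BSVIE} and the triple \eqref{abc}. Assertions (i) and (ii) follow from Proposition~\ref{prop: N convolution} and Theorems~\ref{theo: sufficiency} and \ref{theo: main}. We prove (iii).

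Let $\kappa=1$. Then \eqref{bounded} holds with $\|\cT\|\leq1$. For two solutions with the same data, put $u(t):=\|\bar Y(t)\|_\Omega$. Lemmas~\ref{lemm: duality} and \ref{lemm: pointwise} give $\|u\|^2\leq(\cT u,u)_{L^2}$. Hence
\begin{equation*}
	\|u-\cT u\|^2=\|u\|^2-2(\cT u,u)_{L^2}+\|\cT u\|^2\leq0,
\end{equation*}
that is, $u=\cT u$. Put $\chi(t):=e^{-t}$. Then $\chi u$ is a fixed point of the map \eqref{T} associated with $(\chi a,b,\chi c)$. That map has norm at most $\|\chi\Lambda a\|_1+\|\chi\Lambda c\|<1$, and so $u=0$. Thus $\bar Y=0$, and $\bar Z=0$ follows from the same two lemmas.

Let $\kappa>1$ and $m\geq2$. After replacing $a$ and $c$ by smaller bounded functions with compact support, we can find $\rho\in(0,1)$ with $\|\Lambda a\|_1+\rho\|\Lambda c\|>1$. Take $\theta(t,s):=\rho(\Lambda c)(s-t)/\|\Lambda c\|$, or $\theta:=0$ if $\|\Lambda c\|=0$. Then $\Xi$ is a bounded function of $s-t$ with compact support, and $\|\Xi\|_1=\|\Lambda a\|_1+\rho\|\Lambda c\|>1$. Choose $\ep>0$ with $\int^\infty_0e^{-\ep\tau}\Xi(\tau)\rd\tau=1$. The functions $y(t)=e^{-\ep t}$ and $p=0$ satisfy \eqref{radial}, and Lemma~\ref{lemm: realization} provides the nonzero solution.
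\end{proof}

\begin{rem}
Condition \eqref{old} reads $\|a\|_1+\|b\|+\|c\|<1$. It implies \eqref{new}, because it gives
\begin{equation*}
	\kappa\leq e^{\|b\|^2/2}(\|a\|_1+\|c\|)<e^{\|b\|^2/2}(1-\|b\|)\leq1.
\end{equation*}
If $K_{z_1}=0$, the two conditions coincide, so that the condition of \cite{Ha21} is optimal for $m\geq2$ in this case. In general, suppose as in \cite{Ha21} that $[K_y]_1$ and $[K_{z_2}]_2$ are finite somewhere. Then every $\lambda$ with $[K_{z_1}]_2(\lambda)<\infty$ satisfies \eqref{new} for all large $\eta$, whereas \eqref{old} admits no $\eta$ once $[K_{z_1}]_2(\lambda)\geq1$.
\end{rem}

\subsection{Scalar Type-I equations}

The rotations in Lemma~\ref{lemm: realization} need two dimensions. In this subsection we let $m=1$ and consider a convolution triple $\bk=(a,b,0)$. By \eqref{abc}, this covers \eqref{weighted} with $K_{z_2}=0$ and arbitrary $\eta,\lambda$. For a Borel function $w:[0,\infty)\to[0,\infty]$ and every $u\geq0$, define
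\begin{equation*}
	(\cS w)(u):=\int^\infty_0a(v)e^{G(u,v)}w(|u-v|)\rd v,\qquad G(u,v):=\int^{u\wedge v}_0b(u-r)b(v-r)\rd r,
\end{equation*}
and put
\begin{equation*}
	\Sigma:=\sum^\infty_{n=0}(\cS^n1)(0).
\end{equation*}
Since $(\cS1)(0)=\|a\|_1$, finiteness of $\Sigma$ implies $a\in L^1(0,\infty)$.

Suppose for the moment that $\|a\|_1+\|b\|<\infty$. Let $B(t,s)$ be an $\bR^{1\times d}$-valued measurable process, adapted in $s$, with $|B(t,s)|\leq b(s-t)$. Let
\begin{equation*}
	\Phi(t,s):=\exp\Bigl(\int^s_tB(t,r)\rd W(r)-\frac12\int^s_t|B(t,r)|^2\rd r\Bigr),\ s\in[t,\infty].
\end{equation*}
Then $\Phi(t,\cdot)$ is a positive martingale with $\bE_t[\Phi(t,s)^2]\leq\Lambda_\infty^2$. For nonnegative adapted processes $X$ and $X'$, put
\begin{equation*}
	(\cV X)(s):=\int^s_0a(s-t)\Phi(t,s)X(t)\rd t,\qquad w[X,X'](u):=\bE\int^\infty_0\Phi(t,t+u)X(t)X'(t+u)\rd t.
\end{equation*}
The inequalities of Minkowski, Young, and Cauchy--Schwarz give
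\begin{equation}\label{V bounds}
	\|\cV X\|\leq\Lambda_\infty\|a\|_1\|X\|,\qquad w[X,X'](u)\leq\Lambda_\infty\|X\|\,\|X'\|.
\end{equation}
Note also that $w[X,X](0)=\|X\|^2$.

\begin{lemm}\label{lemm: scalar}
In this setting, the following hold.
\begin{itemize}
\item[(i)]
For nonnegative $X\in L^2_\bF$ and every $u\geq0$, we have $w[X,\cV X](u)\leq(\cS w[X,X])(u)$. Equality holds if $B(t,s)=(b(s-t),0,\dots,0)$.
\item[(ii)]
Let $\psi\in L^2_{\cF_\infty}$ and $(Y,Z)\in\cM^2$ satisfy
\begin{equation*}
	Y(t)=\psi(t)+\int^\infty_t\bigl\{h(t,s)+\langle B(t,s),Z(t,s)\rangle\bigr\}\rd s-\int^\infty_tZ(t,s)\rd W(s),
\end{equation*}
where $h$ is measurable and adapted in $s$, and $|h(t,s)|\leq a(s-t)|Y(s)|$. Then, for a.e.\ $t$,
\begin{equation}\label{variation}
	Y(t)=\bE_t\Bigl[\Phi(t,\infty)\psi(t)+\int^\infty_t\Phi(t,s)h(t,s)\rd s\Bigr].
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
(i) By Tonelli's theorem,
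\begin{equation*}
	w[X,\cV X](u)=\int^\infty_0a(v)\int^\infty_{u\vee v}\bE\bigl[X(t)X(t')\Phi(t,s)\Phi(t',s)\bigr]\rd s\rd v,
\end{equation*}
where $t:=s-(u\vee v)$ and $t':=s-(u\wedge v)=t+|u-v|$. We have
\begin{equation*}
	\Phi(t,s)\Phi(t',s)=\Phi(t,t')\,\mathcal{E}(s)\exp\Bigl(\int^s_{t'}\langle B(t,r),B(t',r)\rangle\rd r\Bigr),
\end{equation*}
where $\mathcal{E}$ is the stochastic exponential of $\int^\cdot_{t'}\{B(t,r)+B(t',r)\}\rd W(r)$. By Novikov's criterion, $\bE_{t'}[\mathcal{E}(s)]=1$. The last exponent is at most $\int^s_{t'}b(r-t)b(r-t')\rd r=G(u,v)$, with equality for the stated choice of $B$. Conditioning on $\cF_{t'}$ and integrating in $s$ proves (i).

(ii) This is the usual variation of constants argument (cf.\ \cite[Section~3.3]{Ha21}). For fixed $t$, let $P(s):=Y(t)-\int^s_t\{h+\langle B,Z\rangle\}\rd r+\int^s_tZ\rd W$. It\^o's formula gives
\begin{equation*}
	\mathrm{d}(\Phi P)=-\Phi h\rd s+\Phi(Z+PB)\rd W.
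\end{equation*}
Both $\sup_s\Phi(t,s)$ and $\sup_s|P(s)|$ are square-integrable, so the stochastic integral is a uniformly integrable martingale. Since $P(\infty)=\psi(t)$, we obtain \eqref{variation}.
\end{proof}

\begin{theo}\label{theo: scalar}
Let $m=1$, and let $\bk=(a,b,0)$ be of convolution type. The following are equivalent:
\begin{itemize}
\item[(i)]
$\|b\|<\infty$ and $\Sigma<\infty$.
\item[(ii)]
For every $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$, BSVIE~\eqref{BSVIE} has a unique adapted M-solution.
\item[(iii)]
For every deterministic linear $g\in\cG(\bk)$ and $\psi\in L^2_{\cF_\infty}$, BSVIE~\eqref{BSVIE} has at least one adapted M-solution.
\end{itemize}
\end{theo}

\begin{proof}
\emph{Step 1: (i) implies (ii).} Condition \eqref{bounded} holds, since $a\in L^1$ and $b\in L^2$. Consider two solutions with a common driver $g=g(t,s,y,z_1)$. Their difference satisfies the hypothesis of Lemma~\ref{lemm: scalar} (ii) with
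\begin{align*}
	h(t,s)&:=g(t,s,Y(s),Z(t,s))-g(t,s,Y'(s),Z(t,s)),\\
	B(t,s)&:=\bigl\{g(t,s,Y'(s),Z(t,s))-g(t,s,Y'(s),Z'(t,s))\bigr\}\frac{\bar Z(t,s)}{|\bar Z(t,s)|^2},
\end{align*}
where $B:=0$ if $\bar Z=0$. Put $\varphi:=|\bar Y|$, $X_n:=\sum_{i\leq n}\cV^i\varphi\in L^2_\bF$, and $w_n:=w[X_n,X_n]$. Since $X_n\leq\varphi+\cV X_n$, Lemma~\ref{lemm: scalar} (i) and \eqref{V bounds} give
\begin{equation*}
	w_n\leq\Lambda_\infty\|X_n\|\,\|\varphi\|+\cS w_n\quad\text{on }[0,\infty).
\end{equation*}
We iterate this inequality and evaluate it at $0$. As $w_n$ is bounded and $(\cS^l1)(0)\to0$ for $l\to\infty$, we get $\|X_n\|^2\leq\Lambda_\infty\Sigma\|X_n\|\,\|\varphi\|$. Hence $X:=\sup_nX_n$ satisfies $\|X\|\leq\Lambda_\infty\Sigma\|\varphi\|$ and $X=\varphi+\cV X$.

Take absolute values in \eqref{variation} for $\bar Y$, multiply by $X(t)$, and integrate. This gives
\begin{equation*}
	\bE\int^\infty_0X|\bar Y|\rd t\leq\Lambda_\infty\|X\|\,\|\bar\psi\|+\bE\int^\infty_0(\cV X)|\bar Y|\rd t.
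\end{equation*}
Thus $\|\bar Y\|^2\leq\Lambda_\infty\|X\|\,\|\bar\psi\|$, and so $\|\bar Y\|\leq\Lambda_\infty^2\Sigma\|\bar\psi\|$. Lemmas~\ref{lemm: duality} and \ref{lemm: pointwise} give
\begin{equation*}
	\|\bar Z\|\leq(2+\|b\|)\Lambda_\infty\bigl(\|\bar\psi\|+\|a\|_1\|\bar Y\|\bigr).
\end{equation*}
Now Lemma~\ref{lemm: continuation} yields (ii), which contains (iii).

\emph{Step 2: (iii) implies (i).} Assume (iii). We first observe that there are $\tau\geq0$ and $n\in\bN$ with the following property:
\begin{itemize}
\item[(P)]
For every bounded interval $E=[\tau,L)$, every elementary $\bk'\leq\bk_E$, every deterministic linear $g\in\cG(\bk')$, and every $\psi\in L^2_{\cF_\infty}$, the solution satisfies $\|Y\|\leq n\|\psi\|$.
\end{itemize}
Indeed, otherwise we could choose consecutive intervals $E_n=[\tau_n,\tau_{n+1})$ and deterministic drivers as in Lemma~\ref{lemm: gluing}, contradicting (iii).

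Fix $j,\ell\in\bN$. Put $a_j:=(a\wedge j)\1_{[1/j,j]}$, $b_j:=(b\wedge j)\1_{[1/j,j]}$, and $\Lambda_j:=\exp(\|b_j\|^2/2)$. Let $\cS_j$, $\Phi$, and $\cV$ be formed from $a_j$, $b_j$, and $B(t,s):=(b_j(s-t),0,\dots,0)$. Let
\begin{equation*}
	\varphi:=\1_{[\tau,\tau+\ell)},\qquad X:=\sum_{i\geq0}\cV^i\varphi,
\end{equation*}
so that $X=\varphi+\cV X$. The process $\cV^i\varphi$ vanishes before time $\tau+i/j$. Hence $\1_EX\in L^2_\bF$ for every bounded interval $E=[\tau,L)$. Let $(Y,Z)$ be the solution with data
\begin{equation*}
	g(t,s,y,z_1):=\1_E(t)\bigl\{\1_E(s)a_j(s-t)y+b_j(s-t)z_1^1\bigr\},\qquad\psi(t):=\1_E(t)\Phi(t,\infty)X(t).
\end{equation*}
Then $\|\psi\|=\Lambda_j\|\1_EX\|$, and $Y(t)$ and $Z(t,\cdot)$ vanish for $t\notin E$. Thus \eqref{variation} holds with $h(t,s)=\1_E(t)a_j(s-t)Y(s)$. Multiplying it by $X(t)$ and integrating over $\Omega\times E$, we find
\begin{equation*}
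	\|\psi\|^2=\bE\int_E(X-\cV X)Y\rd t=\bE\int_E\varphi Y\rd t\leq\sqrt\ell\,n\|\psi\|,
\end{equation*}
where the last step uses (P). Letting $L\to\infty$ gives $\Lambda_j\|X\|\leq n\sqrt\ell$. Since $\|X\|\geq\|\varphi\|=\sqrt\ell$, we have $\Lambda_j\leq n$ for all $j$. Therefore $\|b\|<\infty$.

Let $w:=w[X,X]$. The equality case of Lemma~\ref{lemm: scalar} (i) gives
\begin{equation*}
	w(u)=w[X,\varphi](u)+(\cS_jw)(u)\geq(\ell-u)^++(\cS_jw)(u).
\end{equation*}
With $f_\ell(u):=(1-u/\ell)^+$, iteration yields
\begin{equation*}
	\sum_{i\geq0}(\cS_j^if_\ell)(0)\leq\frac{w(0)}{\ell}=\frac{\|X\|^2}{\ell}\leq n^2.
\end{equation*}
Letting $\ell\to\infty$ and then $j\to\infty$, we obtain $\Sigma\leq n^2$ by monotone convergence.
\end{proof}

\section{Examples}\label{section: examples}

We first compare \eqref{old} and \eqref{new} in a case where the integrals can be evaluated.

\begin{exam}[Proportional and fractional kernels]
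Let $\eta=0$, $K_y=0$, $K_{z_1}=L_1K$, and $K_{z_2}=L_2K$, where $L_1,L_2>0$. Since $(\Lambda^2)'=b^2\Lambda^2$, we have $\kappa^2=(L_2/L_1)^2(\Lambda_\infty^2-1)$. Thus \eqref{old} and \eqref{new} become, respectively,
\begin{equation*}
	[K]_2(\lambda)^2<\frac1{(L_1+L_2)^2}\qquad\text{and}\qquad[K]_2(\lambda)^2<\frac1{L_1^2}\log\Bigl(1+\frac{L_1^2}{L_2^2}\Bigr).
\end{equation*}
For $K(\tau)=\tau^{\alpha-1}$ with $\alpha\in(1/2,1]$, we have $[K]_2(\lambda)^2=\Gamma(2\alpha-1)(2\lambda)^{1-2\alpha}$ for $\lambda>0$. If $L_1=L_2$, the exact critical discount rate for systems is therefore smaller than the rate required by \eqref{old} by the factor $(4\log2)^{1/(2\alpha-1)}$. This factor is about $164$ for $\alpha=0.6$, and it tends to infinity as $\alpha\downarrow1/2$.
\end{exam}

The next two examples concern a bounded interval $[0,T]$. The kernels are extended by zero, as in Remark~\ref{rem: finite horizon}.

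\begin{exam}[The conditions of Wang and Zheng]\label{exam: WZ}
For an interval $I$, put
\begin{equation*}
	a_I:=\Bigl(\iint_{\Delta\cap I^2}a(t,s)^2\rd s\rd t\Bigr)^{1/2},\qquad c_I:=\esssup_{t\in I}\Bigl(\int_{I\cap(t,\infty)}c(t,s)^2\rd s\Bigr)^{1/2}.
\end{equation*}
Assumption (H3.1) of \cite{WaZh23} requires that $a_{[0,T]}$, $c_{[0,T]}$, and $\sup_t\int^T_tb(t,s)^2\rd s$ be finite, and that for each $\ep>0$ there be a finite partition of $[0,T]$ into intervals with $c_I<\ep$. By the Cauchy--Schwarz inequality and Tonelli's theorem,
\begin{equation*}
	\|\cT_I\|\leq e^{\beta^2/2}(a_I+c_I).
\end{equation*}
Hence $\|\cT\|<\infty$, and $\|\cT_I\|<1$ on all intervals of a suitable finite partition. Lemmas~\ref{lemm: N} and \ref{lemm: partition} give $N(\bk)<\infty$, so Theorem~\ref{theo: sufficiency} applies.
\end{exam}

\begin{exam}[A critical singularity at the terminal time]\label{exam: critical}
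For $0\leq t\leq s<T$, let
\begin{equation*}
	a(t,s)=\frac{L_0}{T-t},\qquad b(t,s)=\frac{L_1}{\sqrt{T-t}},\qquad c(t,s)=\frac{L_2}{\sqrt{T-t}},
\end{equation*}
with $L_0,L_1,L_2\geq0$. The conditions of Example~\ref{exam: WZ} fail as soon as $L_0+L_2>0$. Put $t=T(1-e^{-\tau})$ and $\tilde x(\tau):=\sqrt{T-t}\,x(t)$. This isometry from $L^2(0,T)$ onto $L^2(0,\infty)$ carries $\cT$ into the map associated with the convolution triple $e^{-\tau/2}(L_0,L_1,L_2)$, and $\Lambda_\infty=e^{L_1^2/2}$ for both triples. By Proposition~\ref{prop: N convolution} and Theorem~\ref{theo: main}, in dimension $m\geq2$ all equations with these Lipschitz kernels are uniquely solvable if and only if
\begin{equation*}
	2L_0\int^1_0e^{L_1^2(1-r^2)/2}\rd r+L_2\Bigl(\int^1_0e^{L_1^2r}\rd r\Bigr)^{1/2}<1.
\end{equation*}
For $L_1=0$, the condition is $2L_0+L_2<1$.
\end{exam}

Our last example shows that the hypothesis $m\geq2$ cannot be dropped from Theorem~\ref{theo: main}.

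\begin{exam}[Dependence on the dimension]\label{exam: dimension}
Given $L>0$, put $\ep:=e^{-L^2}/4$, and consider the convolution triple
\begin{equation*}
	a=\tfrac12\1_{[0,1]},\qquad b=L\ep^{-1/2}\1_{[0,\ep]},\qquad c=0.
\end{equation*}
We have $G\leq L^2$, and $G(u,v)=0$ for $|u-v|>\ep$. Hence $\cS1\leq\frac12+\ep e^{L^2}=\frac34$ and $\Sigma\leq4$. By Theorem~\ref{theo: scalar}, every scalar equation in this class is uniquely solvable, whatever the value of $L$. On the other hand,
\begin{equation*}
	\kappa\geq\tfrac12(1-\ep)e^{L^2/2}\geq\tfrac38e^{L^2/2}.
\end{equation*}
For $L\geq2$ and $m\geq2$, Theorem~\ref{theo: convolution} therefore provides, with the same Lipschitz kernels, a linear equation without a solution and a linear equation with infinitely many solutions.
\end{exam}

\end{document}
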